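\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{The Twisted K\"ahler-Ricci Flow Without a Sign Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We consider the normalized K\"ahler-Ricci flow twisted by an arbitrary smooth closed $(1,1)$-form. We prove that it converges smoothly from every initial metric if the twisted Mabuchi energy is proper modulo automorphisms, and in particular if the K\"ahler class has $\delta$-invariant greater than one. This contains the theorem of Collins-Sz\'ekelyhidi on non-negative forms. Properness cannot be replaced by the existence of a twisted K\"ahler-Einstein metric, even a minimizing one, and the polynomial rate that we obtain cannot be improved in general.
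\end{abstract}

\maketitle

\section{Introduction}

On a Fano manifold with a K\"ahler-Einstein metric, the K\"ahler-Ricci flow converges, by work of Perelman and Tian-Zhu \cite{TZ}. Collins-Sz\'ekelyhidi \cite{CS} extended this to the flow twisted by a non-negative form. Our aim is to remove the condition on the sign. Throughout, $M$ is a compact connected K\"ahler manifold of dimension $n$.

\begin{defn}
Let $\alpha$ be any smooth closed real $(1,1)$-form for which the class $\Omega=2\pi c_1(M)-[\alpha]$ is K\"ahler. A twisted K\"ahler-Ricci flow is a family of K\"ahler metrics $\omega(t)\in\Omega$ satisfying
\begin{equation}\label{eq:flow}
\frac{\partial}{\partial t}\omega=\omega+\alpha-\Ric(\omega).
\end{equation}
\end{defn}

The flow from any initial metric exists for all time, by the argument of Cao \cite{Cao}. Its fixed points are the twisted K\"ahler-Einstein metrics,
\begin{equation}\label{eq:tKE}
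\Ric(\omega)=\omega+\alpha .
\end{equation}
The main theorem of \cite{CS} says that if $\alpha\geq0$ and \eqref{eq:tKE} has a solution, then every flow converges exponentially to a solution. The assumption $\alpha\geq 0$ forces $M$ to be Fano. It is also what gives the monotonicity of Perelman's entropy, the weighted Poincar\'e inequality and the uniqueness of solutions up to automorphisms, and the proof in \cite{CS} uses all three.

Let $G$ be the identity component of the group of biholomorphisms preserving $\alpha$. Write $\M$ for the twisted Mabuchi energy and $I$ for Aubin's functional (see Section~\ref{sec:energy}). We call $\M$ \emph{proper modulo $G$} if it is bounded below and $\inf_{\tau\in G}I(\tau^*\omega)$ is bounded on each of its sublevel sets. We call a solution $\omega$ of \eqref{eq:tKE} \emph{non-degenerate} if every real function $h$ with $\Delta_\omega h+h=0$ satisfies $\ddb h=L_W\omega$ for some $W\in\mathrm{Lie}(G)$. We prove the following.

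\begin{thm}\label{thm:main}
Let $\alpha$ be arbitrary, and suppose that $\M$ is proper modulo $G$. Then for every initial metric in $\Omega$ the flow \eqref{eq:flow} converges smoothly to a solution $\omega_\infty$ of \eqref{eq:tKE}, and for some $\beta>0$,
\[ \|\omega(t)-\omega_\infty\|_{C^k}\leq C_k(1+t)^{-\beta}\quad\text{for all }k. \]
If $\omega_\infty$ is non-degenerate, the convergence is exponential.
\end{thm}

When $\alpha\geq0$, the existence of a solution implies properness modulo $G$, and all solutions are non-degenerate (Proposition~\ref{prop:positive}). So Theorem~\ref{thm:main} contains the theorem of \cite{CS}.

For general $\alpha$ the hypothesis can be checked with the analytic $\delta$-invariant $\delta(\Omega)$ of Zhang \cite{Z1}, recalled in \eqref{eq:delta}. If $\Omega=2\pi c_1(L)$, it equals the algebraic invariant $\delta(L)$ of Fujita-Odaka \cite{Z2}. Since $\delta(c\Omega)=\delta(\Omega)/c>0$, every compact K\"ahler manifold has classes with $\delta>1$.

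\begin{thm}\label{thm:delta}
Fix a K\"ahler class $\Omega$, and let $\alpha$ range over the smooth forms in $2\pi c_1(M)-\Omega$.
\begin{itemize}
\item[(i)] If $\delta(\Omega)>1$, then the flow converges smoothly for every $\alpha$ and every initial metric. For $\alpha$ in a dense $G_\delta$ set, all flows converge exponentially.
\item[(ii)] If $\delta(\Omega)\leq1$ and $2\pi c_1(M)-\Omega$ is nef, then there is an $\alpha$ for which no flow converges.
\end{itemize}
\end{thm}

Thus in every class covered by \cite{CS}, all twisted flows converge if and only if $\delta(\Omega)>1$.

One might hope that the statement of \cite{CS} holds unchanged for all $\alpha$. Since solutions minimize $\M$ when $\alpha\geq0$, a more cautious guess is that it holds whenever $\M$ has a minimizer. Both are false, and the rate in Theorem~\ref{thm:main} is the best possible.

\begin{thm}\label{thm:sharp}\
\begin{itemize}
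\item[(i)] Let $M$ be $\mathbb{P}^n$ or a Riemann surface, and let $\delta(\Omega)<1$. Then for every $\alpha$ some flow does not converge. This applies to $\alpha=\Ric(\omega)-\omega$ with any K\"ahler $\omega\in\Omega$, for which \eqref{eq:tKE} is solvable.
\item[(ii)] On the blowup of $\mathbb{P}^2$ in three non-collinear points there are exact forms $\alpha$, arbitrarily small in $C^\infty$, such that a solution of \eqref{eq:tKE} minimizes $\M$, but some flow does not converge.
\item[(iii)] For each $\beta>0$ there is a twisted flow on an elliptic curve, with $\delta(\Omega)>1$, such that $t^\beta\|\omega(t)-\omega_\infty\|_{C^0}\to\infty$.
\end{itemize}
\end{thm}

We do not know whether every class with $\delta(\Omega)\leq1$ carries a divergent flow when $2\pi c_1(M)-\Omega$ is not nef.

Perelman's convergence theorem has been extended to log Fano varieties, in the weak topology, by Berman-Boucksom-Eyssidieux-Guedj-Zeriahi \cite{BBEGZ}, and to conical metrics by Liu-Zhang \cite{LZ}. In these works the twisting term is still non-negative. Without a sign condition, the \emph{existence} of solutions of \eqref{eq:tKE} for $\delta>1$ is known from the variational method; see Berman \cite{Berman}, Zhang \cite{Z1,Z2} and Darvas-Zhang \cite{DZ}. For $n=1$, equation \eqref{eq:flow} is the mean field type flow, whose convergence was studied by Cast\'eras \cite{Cas} and Sun-Zhu \cite{SZ}.

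Our proof does not use Perelman's estimates. As in \cite{BBEGZ}, we work with the Mabuchi and Ding energies, which decrease along the flow for any $\alpha$; they are reviewed in Section~\ref{sec:energy}. In Section~\ref{sec:estimates} we turn a bound for $I$ at one time into smooth bounds at a later time, by the method of Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DNL}. We also prove a \L ojasiewicz inequality for the Ding energy by the method of Simon \cite{Sim}, and this takes the place of the uniqueness theorem. Such inequalities were applied to the untwisted flow by Sun-Wang \cite{SW}, and to the mean field flow in \cite{SZ}. Theorems~\ref{thm:main} and~\ref{thm:delta} are proved in Section~\ref{sec:conv}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

Our Laplacian is $\Delta_\omega f=\Tr_\omega\ddb f$, and $\lambda_1(\omega)$ is the first positive eigenvalue of $-\Delta_\omega$. A \emph{solution} means a solution of \eqref{eq:tKE} unless another equation is named. Convergence of a flow means smooth convergence as $t\to\infty$; the limit is then a solution.

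\section{The twisted Ding and Mabuchi energies}\label{sec:energy}

This section collects facts which are essentially known. Fix a reference metric $\hat\omega\in\Omega$ and a smooth volume form $\mu$ whose Ricci form $-\ddb\log\mu$ is $\hat\omega+\alpha$. Let $V=\int_M\hat\omega^n$. To a K\"ahler metric $\omega_\phi=\hat\omega+\ddb\phi$ we associate two probability measures and a function,
\[ \nu_\phi=\frac{\omega_\phi^n}{V},\qquad \mu_\phi=\frac{e^{-\phi}\mu}{\int_M e^{-\phi}\mu},\qquad u=\log\frac{\nu_\phi}{\mu_\phi}. \]
Then $\ddb u=\omega_\phi+\alpha-\Ric(\omega_\phi)$. So \eqref{eq:tKE} says that $\nu_\phi=\mu_\phi$, and the flow can be written as
\begin{equation}\label{eq:potential}
\dot\phi=\log\frac{\nu_\phi}{\mu}+\phi=u+c(t).
\end{equation}
Let $E$ be the Monge-Amp\`ere energy, defined by $E(0)=0$ and $dE_\phi(h)=\int h\,\nu_\phi$. It is concave. Aubin's functionals are
\[ I=\int_M\phi\,(\nu_0-\nu_\phi),\qquad J=\int_M\phi\,\nu_0-E(\phi), \]
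and they satisfy $0\leq\frac1{n+1}I\leq J\leq\frac n{n+1}I$. The twisted Ding and Mabuchi energies are
\[ \D=-E(\phi)-\log\int_Me^{-\phi}\mu,\qquad \M=\int_M\log\frac{\nu_\phi}{\mu}\,\nu_\phi-(I-J). \]
The functionals $I,J,\D,\M$ depend only on $\omega_\phi$. A different choice of $\hat\omega$ and $\mu$ changes $\D$ and $\M$ by a constant. It changes $I$ by a bounded amount, since $I=\sup\phi-\int\phi\,\nu_\phi+O(1)$. By \cite[Proposition 3.5]{Z1} we may take as a definition
\begin{equation}\label{eq:delta}
\delta(\Omega)=\sup\Big\{\lambda\,:\,\int_M\log\frac{\nu_\phi}{\mu}\,\nu_\phi-\lambda(I-J)\text{ is bounded below}\Big\}.
\end{equation}
This number does not depend on $\mu$. We have $\delta(\Omega)>1$ exactly when $\M\geq\epsilon I-C$ for some $\epsilon, C>0$. If $\delta(\Omega)<1$, then $\M$ is unbounded below.

\begin{lem}\label{lem:basic}
The following hold for any $\alpha$.
\begin{itemize}
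\item[(i)] $\D$ and $\M$ are non-increasing along the flow, and $\frac{d}{dt}\D=0$ only at solutions.
\item[(ii)] $\M\geq\D$, with equality exactly at solutions, and $\inf\M=\inf\D$.
\item[(iii)] If $\M$ is bounded below, then $\M$ and $\D$ are $G$-invariant.
\end{itemize}
\end{lem}
\begin{proof}
The variations are $d\D(h)=\int h(\mu_\phi-\nu_\phi)$ and $d\M(h)=\int h\,\Delta u\,\nu_\phi$. Along the flow this gives
\[ \frac{d}{dt}\D=-\int_Mu(e^u-1)\,\mu_\phi,\qquad \frac{d}{dt}\M=-\int_M|\nabla u|^2\nu_\phi, \]
which proves (i). The difference $\M-\D=\int u\,\nu_\phi$ is the entropy of $\nu_\phi$ relative to $\mu_\phi$. Given $\phi$, Yau's theorem provides $\psi$ with $\nu_\psi=\mu_\phi$, and by the concavity of $E$,
\[ \M(\psi)-\D(\phi)=E(\phi)-E(\psi)-\int_M(\phi-\psi)\,\nu_\psi\leq0. \]
This proves (ii). Finally $\mu_\phi$ is the unique probability volume form with Ricci form $\omega_\phi+\alpha$, so $d\M$ and $\M-\D$ are $G$-invariant. Hence $\M(\tau^*\omega)-\M(\omega)$ is independent of $\omega$ and defines a homomorphism $G\to\R$. It must vanish if $\M$ is bounded below.
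\end{proof}

\begin{lem}\label{lem:skoda}
Normalize K\"ahler potentials by $\sup\phi=0$.
\begin{itemize}
\item[(i)] If $I(\phi)\leq A$, then $\int e^{-p\phi}\mu\leq C(p,A)$ for all $p>0$.
\item[(ii)] Suppose that $\M(\phi_j)$ is bounded above, that $\phi_j\to\psi$ in $L^1$, and that $e^{-\gamma\psi}\in L^1$ for some $\gamma>\frac n{n+1}$. Then $I(\phi_j)$ is bounded.
\end{itemize}
\end{lem}
\begin{proof}
A bound for $I$ gives $E\geq-C$. The $\hat\omega$-psh functions with $\sup\phi=0$ and $E\geq-C$ form a compact set in $L^1$, and have zero Lelong numbers. So (i) follows from Zeriahi's uniform version of Skoda's theorem \cite{Zer}; see \cite[Section 1]{BBEGZ}.

For (ii), take $\frac n{n+1}<\gamma'<\gamma$. The semicontinuity theorem of Demailly-Koll\'ar \cite{DK} gives $\int e^{-\gamma'\phi_j}\mu\leq C$. By Jensen's inequality
\[ \int_M\log\frac{\nu_{\phi_j}}{\mu}\,\nu_{\phi_j}\geq-\gamma'\int_M\phi_j\,\nu_{\phi_j}-C\geq\gamma'I(\phi_j)-C, \]
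and therefore $\M(\phi_j)\geq(\gamma'-\frac n{n+1})I(\phi_j)-C$.
\end{proof}

The next result explains how Theorem~\ref{thm:main} contains the theorem of \cite{CS}. The proof of properness is that of Darvas-Rubinstein \cite{DR}.

\begin{prop}\label{prop:positive}
Suppose that $\alpha\geq0$ and that $\omega$ is a solution.
\begin{itemize}
\item[(i)] $\omega$ is non-degenerate, and one can take $W=\mathrm{Re}\,\nabla^{1,0}h$.
\item[(ii)] $\omega$ minimizes $\M$, and $\M$ is proper modulo $G$.
\item[(iii)] If $1$ is not an eigenvalue of $-\Delta_\omega$, then $\delta(\Omega)>1$.
\end{itemize}
\end{prop}
\begin{proof}
If $\Delta h+h=0$ and $X=\nabla^{1,0}h$, the Bochner formula and \eqref{eq:tKE} give
\[ \int_M\big(|\overline\partial X|^2+\alpha_{j\bar k}X^j\overline{X^k}\big)\,\omega^n=0. \]
So $X$ is holomorphic and $\iota_X\alpha=0$. Then $W=\mathrm{Re}\,X$ satisfies $L_W\alpha=0$ and $L_W\omega=\ddb h$, which proves (i).

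Take $\hat\omega=\omega$ and $\mu=\nu_0$. Let $\mathcal{E}$ be the space of finite energy potentials with $E=0$, with Darvas' metric $d_1$. We use the following results. The space $\mathcal E$ is geodesic, $G$ acts on it by isometries, and $I\leq Cd_1(0,\cdot)+C$ \cite[Section 5]{DR}. Since $\alpha\geq0$, the energy $\M$ extends to a lower semicontinuous functional which is convex along finite energy geodesics \cite{BDL}. Bounded sets on which $\M$ is bounded above are relatively compact \cite[Theorem 2.17]{BBEGZ}. The minimizers of $\M$ are exactly the smooth solutions \cite{Berman,SzT}, and by Berndtsson's theorem \cite{Ber} these form the orbit $S=G\cdot0$.

It follows that $\M\geq\eta>0$ on the set where $d_1(0,\cdot)=2$ and $d_1(S,\cdot)\geq1$. Suppose that $R=d_1(S,\phi)\geq2$. After applying an element of $G$ we have $R\leq d_1(0,\phi)\leq R+1$. The point at distance $2$ from $0$ on the geodesic to $\phi$ then has distance at least $1$ from $S$, so by convexity $\M(\phi)\geq\eta R/2$. Thus $\M\geq\epsilon\inf_\tau I(\tau^*\cdot)-C$, which proves (ii).

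Differentiating the equation shows that tangent vectors to $S$ at $0$ lie in $\ker(\Delta+1)$. If this kernel is trivial, then $S=\{0\}$, because $G$ is connected. The argument above then gives $\M\geq\epsilon I-C$.
\end{proof}

\section{Smoothing estimates and the \L ojasiewicz inequality}\label{sec:estimates}

From now on $\alpha$ is arbitrary. The barrier in the next proof follows \cite{GZ,DNL}, and the derivative estimates follow \cite{SoT,SzT}.

\begin{prop}\label{prop:smoothing}
Suppose that $\omega(t)$ is a flow with $I(\omega(0))\leq A$. Then for $t\in[3,6]$ we have
\[ \omega(t)\geq C_0^{-1}\hat\omega,\qquad\|\omega(t)\|_{C^k(\hat\omega)}\leq C_k, \]
where the $C_k$ depend only on $A$, $\hat\omega$ and $\alpha$.
\end{prop}
\begin{proof}
Let $\phi_t$ satisfy \eqref{eq:potential} with $\sup\phi_0=0$. Use Yau's theorem to solve
\[ \nu_\rho=c\,e^{-2\phi_0}\mu,\qquad\sup\rho=0. \]
By Lemma~\ref{lem:skoda} we have $|\log c|\leq C$, and the density is bounded in $L^2$. Ko\l odziej's estimate \cite{Kol} gives $\rho\geq-C$. For $0<t\leq1$ set $\psi_t=(1-t)\phi_0+t\rho$. Since $\omega_{\psi_t}\geq t\omega_\rho$,
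\[ \log\frac{\nu_{\psi_t}}{\mu}+\psi_t-\dot\psi_t\geq n\log t+\log c-t\phi_0-(1-t)\rho\geq n\log t-C. \]
Hence $m(t)=\min_M(\phi_t-\psi_t)$ satisfies $m(0)=0$ and $m'\geq m+n\log t-C$ almost everywhere. It follows that $\phi_1\geq\rho-C\geq-C$. We also have $\dot\phi\leq\phi+C$ at a spatial maximum of $\phi$, and $\dot\phi\geq\phi-C$ at a spatial minimum. Therefore $|\phi|\leq C$ for $t\in[1,6]$.

Write $\Box=\partial_t-\Delta_{\omega(t)}$ and $s=t-1\in[0,5]$. Then $\Box\dot\phi=\dot\phi$ and $\Box\phi=\dot\phi-n+\Tr_\omega\hat\omega$. The arithmetic-geometric mean inequality gives $\Tr_\omega\hat\omega\geq C^{-1}e^{-\dot\phi/n}$, so
\[ \begin{aligned}
\Box(s\dot\phi-7\phi)&\leq(s-6)\dot\phi+7n,\\
\Box(s\dot\phi+\phi)&\geq(s+2)\dot\phi-n+C^{-1}e^{-\dot\phi/n}.
\end{aligned} \]
At a maximum of the first quantity with $s>0$ we have $\dot\phi\leq7n$. At a minimum of the second with $s>0$ we have $\dot\phi\geq-C$. Thus $|s\dot\phi|\leq C$, and $\omega^n$ is uniformly equivalent to $\hat\omega^n$ for $t\in[\frac32,6]$.

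The parabolic Aubin-Yau inequality reads
\[ \Box\log\Tr_{\hat\omega}\omega\leq C\,\Tr_\omega\hat\omega+\frac{\Tr_{\hat\omega}(\omega+\alpha)}{\Tr_{\hat\omega}\omega}\leq C'\,\Tr_\omega\hat\omega+1, \]
where we used only a bound for $\alpha$. On $[\frac32,6]$ we have $\Tr_{\hat\omega}\omega\leq C(\Tr_\omega\hat\omega)^{n-1}$. So for large $B$,
\[ \Box\big((t-\tfrac32)\log\Tr_{\hat\omega}\omega-B\phi\big)\leq C-\Tr_\omega\hat\omega. \]
By the maximum principle $C^{-1}\hat\omega\leq\omega\leq C\hat\omega$ for $t\in[2,6]$. The parabolic Evans-Krylov and Schauder estimates (see \cite{BG}) give the remaining bounds on $[3,6]$.
\end{proof}

Now let $\omega_*$ be a solution, and choose $\hat\omega=\omega_*$ and $\mu=\nu_0$, so that $\D(0)=0$. Whenever we make this choice we normalize potentials by $\int\psi\,\nu_0=0$, and we write $\|\cdot\|$ for the norm of $L^2(\nu_0)$. Define
\[ N(\psi)=\frac{\nu_\psi-\mu_\psi}{\nu_0},\qquad\text{so that}\qquad d\D_\psi(h)=-\int_MhN(\psi)\,\nu_0. \]

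\begin{prop}\label{prop:loj}
There are $r,C>0$ and $\theta\in(0,\frac12]$ such that
\[ |\D(\psi)|^{1-\theta}\leq C\|N(\psi)\|\quad\text{whenever}\quad\|\psi\|_{C^{2,1/2}}\leq r. \]
If $\omega_*$ is non-degenerate, we can take $\theta=\frac12$.
\end{prop}
\begin{proof}
The map $N$ is real analytic from the functions of mean zero in $C^{2,1/2}$ to those in $C^{0,1/2}$, and $dN_0=\Delta+1$. Let $\Pi$ be the orthogonal projection to $K=\ker(\Delta+1)$. Since $\Delta+1+\Pi$ is invertible, $N+\Pi$ has an analytic local inverse $\Psi$. Let $\Gamma=\D\circ\Psi|_K$. The finite dimensional \L ojasiewicz inequality gives $|\Gamma|^{1-\theta}\leq C|\nabla\Gamma|$ near $0\in K$, for some $\theta\in(0,\frac12]$.

Given a small $\psi$, set $\xi=\Pi\psi$ and $\psi'=\Psi(\xi)$. Then
\[ (N+\Pi)(\psi)-(N+\Pi)(\psi')=N(\psi). \]
If $r$ is small, then on the segment from $\psi'$ to $\psi$ the operator $dN-dN_0$ has small norm from $W^{2,2}$ to $L^2$. The elliptic estimate for $\Delta+1+\Pi$ therefore gives $\|\psi-\psi'\|_{W^{2,2}}\leq C\|N(\psi)\|$. In turn $\|N\|\leq C\|N(\psi)\|$ on the whole segment. Hence
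\[ |\D(\psi)-\Gamma(\xi)|\leq C\|N(\psi)\|^2,\qquad|\nabla\Gamma(\xi)|\leq C\|N(\psi')\|\leq C\|N(\psi)\|. \]
Since $1/(1-\theta)\leq2$, the inequality follows.

For small $W\in\mathrm{Lie}(G)$, the potential $\psi_W$ of $\exp(W)^*\omega_*$ satisfies $N(\psi_W)=0$. So $\psi_W=\Psi(\Pi\psi_W)$, and $\Pi\psi_W$ is a critical point of $\Gamma$. If $\omega_*$ is non-degenerate, then $W\mapsto\Pi\psi_W$ is a submersion at $0$. In this case $\Gamma$ vanishes near $0$, and $\theta=\frac12$ works.
\end{proof}

\section{The convergence of the flow}\label{sec:conv}

We first prove a statement about a single flow.

\begin{thm}\label{thm:single}
Suppose that there are times $t_j\to\infty$ and elements $\tau_j\in G$ preserving $\D$, such that $I(\tau_j^*\omega(t_j))$ is bounded. Then the conclusions of Theorem~\ref{thm:main} hold for $\omega(t)$.
\end{thm}
\begin{proof}
Each $\omega_j(s)=\tau_j^*\omega(t_j+s)$ is a flow. By Proposition~\ref{prop:smoothing}, a subsequence converges smoothly on $M\times[3,6]$. So the monotone function $\D(\omega(t))$ has a finite limit, and $\D$ is constant along the limiting flow. By Lemma~\ref{lem:basic}, the limiting flow is a fixed solution $\omega_*$. Take $\omega_*$ as the reference metric, and let $\psi_j(s)$ be the potential of $\omega_j(s)$. Then $\psi_j\to0$ smoothly on $M\times[3,6]$, and $D_j(s)=\D(\psi_j(s))$ decreases to $0$ as $s\to\infty$.

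Let $r$ be as in Proposition~\ref{prop:loj}, and so small that $\nu_\psi/\nu_0$ and $\mu_\psi/\nu_0$ lie in $[\frac12,2]$ when $\|\psi\|_{C^{2,1/2}}\leq r$. For large $j$, let $S_j\in(6,\infty]$ be maximal such that $\|\psi_j\|_{C^{2,1/2}}<r$ on $[3,S_j)$. On this interval
\begin{equation}\label{eq:Ck}
\|\psi_j(s)\|_{C^k}\leq C_k,
\end{equation}
with $C_k$ independent of $j$ and $s$. Indeed, for $s\geq6$ we have $I(\psi_j(s-3))\leq2r$, and we can apply Proposition~\ref{prop:smoothing} starting at time $s-3$.

On the same interval $u$ and $N$ have the same sign, and $\frac12|N|\leq|u|\leq2|N|$. Also $\dot\psi_j=u-\int u\,\nu_0$, so $\|\dot\psi_j\|\leq2\|N\|$. Therefore
\[ -D_j'=\int_MuN\,\nu_0\geq\frac12\|N\|^2\geq\frac14\|N\|\,\|\dot\psi_j\|. \]
If $D_j$ reaches $0$, the flow is stationary from then on and there is nothing to prove. Otherwise Proposition~\ref{prop:loj} gives
\begin{equation}\label{eq:length}
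-(D_j^\theta)'\geq c\|\dot\psi_j\|,\qquad-D_j'\geq cD_j^{2-2\theta}.
\end{equation}
By the first inequality,
\[ \sup_{[3,S_j)}\|\psi_j\|\leq\|\psi_j(3)\|+CD_j(3)^\theta\longrightarrow0\quad\text{as }j\to\infty. \]
Interpolating with \eqref{eq:Ck}, we get $\|\psi_j\|_{C^{2,1/2}}\leq r/2$ on $[3,S_j)$ for large $j$. Hence $S_j=\infty$.

Fix such a $j$. By \eqref{eq:Ck} and \eqref{eq:length}, $\psi_j(s)$ converges smoothly to a K\"ahler potential $\psi_\infty$, and
\[ \|\psi_j(s)-\psi_\infty\|_{C^k}\leq C_k\|\psi_j(s)-\psi_\infty\|^{1/2}\leq C_kD_j(s)^{\theta/2}. \]
The second inequality in \eqref{eq:length} gives $D_j(s)\leq Cs^{-1/(1-2\theta)}$ if $\theta<\frac12$, and $D_j(s)\leq Ce^{-cs}$ if $\theta=\frac12$. As $\tau_j$ is now fixed, $\omega(t)$ itself converges at the same rate to a solution $\omega_\infty$. If $\omega_\infty$ is non-degenerate, we repeat the argument with $\tau_j=\mathrm{id}$, $\omega_*=\omega_\infty$ and $\theta=\frac12$.
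\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, $G$ preserves $\D$, and $\M(\omega(t))\leq\M(\omega(0))$. By properness $\inf_\tau I(\tau^*\omega(t))$ is bounded, so Theorem~\ref{thm:single} applies.
\end{proof}

Taking $\tau_j=\mathrm{id}$ and using Lemma~\ref{lem:skoda}(ii), we also obtain a criterion with no hypothesis on $\M$. For $\alpha=0$, results of this type are due to Phong-Sesum-Sturm \cite{PSS} and Rubinstein \cite{Rub}.

\begin{cor}
For any $\alpha$, a flow converges if and only if $\phi_t-\sup\phi_t$ has an $L^1$ cluster point $\psi$, as $t\to\infty$, with $e^{-\gamma\psi}\in L^1$ for some $\gamma>\frac n{n+1}$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
(i) We have $\M\geq\epsilon I-C$, so Theorem~\ref{thm:main} gives convergence. It remains to show that for generic $\alpha$ the operator $\Delta+1$ is invertible at every solution. Fix one $\alpha$. The solutions for $\alpha+\ddb f$ correspond to the K\"ahler potentials with
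\[ P(\phi):=-\log\frac{\nu_\phi}{\mu}-\phi=f, \]
and $dP_\phi=-(\Delta_{\omega_\phi}+1)$. Let $U_m$ be the set of $f\in C^2$ such that $dP_\phi$ has trivial kernel whenever $P(\phi)=f$ and $\|\phi\|_{C^{2,1/2}}\leq m$. This set is open in $C^2$. Indeed, if $f_j\notin U_m$ converge, then the corresponding metrics are uniformly positive by the equation, and a subsequence of the potentials and of normalized kernel elements converges in $C^{2,1/4}$.

For large $k$, the map $P$ is smooth and Fredholm of index zero from an open subset of $W^{k+2,2}$ to $W^{k,2}$. Its regular values are dense by the Sard-Smale theorem, and they lie in $U_m$ by elliptic regularity. So $U_m\cap C^\infty$ is open and dense in $C^\infty$. The intersection over all $m$ is invariant under adding constants, and gives the required set of forms.

(ii) Here $M$ is Fano. By the cone and basepoint-free theorems \cite{KM}, its nef cone is generated by finitely many semiample line bundles. So there is a form $\alpha_+\geq0$ in $2\pi c_1(M)-\Omega$. If \eqref{eq:tKE} has no solution for $\alpha_+$, we are done.

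Otherwise we use an obstruction of Kazdan-Warner type \cite{KW}. Since $\delta(\Omega)\leq1$, Proposition~\ref{prop:positive} gives a non-constant $h$ such that the flow $\tau_s$ of $W=\mathrm{Re}\,\nabla^{1,0}h$ is holomorphic and preserves $\alpha_+$. By Lemma~\ref{lem:basic} it preserves the corresponding energy $\M_+$. For $\alpha=\alpha_++\ddb h$ we have $\M=\M_++\int h\,\nu_\phi$, so for every $\phi$,
\[ \frac{d}{ds}\Big|_{s=0}\M(\tau_s^*\omega_\phi)=-\int_MW(h)\,\nu_\phi<0. \]
Thus $\M$ has no critical point, and there is no solution for $\alpha$.
\end{proof}

\section{Divergent and slowly converging flows}\label{sec:examples}

In this section we prove Theorem~\ref{thm:sharp}. We begin by showing that a generic flow avoids unstable solutions, using the invariant cone argument familiar from dynamical systems.

\begin{prop}\label{prop:meagre}
For any $\alpha$, the set of initial metrics whose flow converges to a solution with $\lambda_1<1$ is meagre in the $C^\infty$ topology.
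\end{prop}
\begin{proof}
Take a solution $\omega_*$ with $\lambda_1<1$ as the reference metric. Let $\lambda'$ be the next distinct eigenvalue, and fix $\lambda_1<\kappa<\min(1,\lambda')$. For small $r>0$ and an integer $T\geq1$, let $F_T$ be the closed set of initial metrics whose flow satisfies $\|\psi(t)\|_{C^3}\leq r$ for all $t\geq T$.

For $t\geq T$, the difference $w$ of the potentials of two such flows satisfies
\[ \dot w=a^{j\bar k}w_{j\bar k}+w+c(t),\qquad\|a-g_*^{-1}\|_{C^1}\leq Cr. \]
Write $w=w_1+w_2$, where $w_1$ is the projection to the $\lambda_1$-eigenspace, and set $q(w)=\|w_1\|^2-\|w_2\|^2$. Multiply the equation by $w_1-w_2$, integrate by parts, and use the Poincar\'e inequality. For small $r$ this gives
\[ \frac12\frac{d}{dt}q\geq q-(1+Cr)\|\nabla w_1\|^2+(1-Cr)\|\nabla w_2\|^2\geq(1-\kappa)q. \]
Since $q$ is bounded, we must have $q(w(T))\leq0$.

Suppose that $F_T$ has an interior point, with flow $\omega(t)$. Differentiating with respect to the initial potential, we find that $q\big(v(T)-\int v(T)\nu_0\big)\leq0$ for every smooth $v$ with $\dot v=\Delta_{\omega(t)}v+v$ on $[0,T]$. But the functions $v(T)$ are dense in $L^2$. Indeed, a function orthogonal to all of them is the value at time $T$ of a solution of the adjoint equation which vanishes at time $0$, so it is zero by backward uniqueness \cite{LM}. Since $q>0$ on first eigenfunctions, this is a contradiction, and $F_T$ is nowhere dense.

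Finally, countably many of the open balls $\|\psi\|_{C^3}<r$ cover all solutions with $\lambda_1<1$. The set in question lies in the union of the corresponding sets $F_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
It is enough to show that $\M$ is bounded below on the set of solutions with $\lambda_1\geq1$. Indeed, since $\inf\M=-\infty$, there is then a non-empty open set of initial metrics whose flows cannot converge to such a solution. By Proposition~\ref{prop:meagre} and Baire's theorem, some of these flows do not converge.

On $\mathbb{P}^n$ we have $\Omega=2\pi c_1(M)/\delta(\Omega)$. By Bourguignon-Li-Yau \cite{BLY}, the Fubini-Study metric maximizes $\lambda_1$ in its K\"ahler class. So $\lambda_1\leq\delta(\Omega)<1$ for every metric in $\Omega$, and the set is empty.

On a Riemann surface $\delta(\Omega)=4\pi/V$, and \eqref{eq:tKE} is the mean field equation with parameter $2V$. By a theorem of Li \cite{Li}, any sequence of solutions has a subsequence which either converges smoothly, or converges as measures to $4\pi\sum_{l=1}^m\delta_{p_l}$ with distinct points $p_l$. In the second case $m\geq2$, since $V>4\pi$. There are functions equal to $1$ near $p_1$ and to $0$ near the other points, with arbitrarily small Dirichlet integral. This integral is conformally invariant, so $\lambda_1\to0$. Thus the solutions with $\lambda_1\geq1$ form a compact set.
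\end{proof}

Now let $M$ be the blowup of $\mathbb{P}^2$ in three non-collinear points. It is toric, with $\mathrm{Aut}_0(M)=(\mathbb{C}^*)^2$. It has a K\"ahler-Einstein metric $\hat\omega\in2\pi c_1(M)$ \cite{TY}, which is invariant under the compact torus by Matsushima's theorem. Below, \emph{invariant} refers to this compact torus, and $\sup\phi=0$.

Let $h$ be a generic component of the moment map, normalized by $\min h=0$. The holomorphic vector field $X=\nabla^{1,0}h$ has isolated non-degenerate zeros, and $|X|^2\leq Ch$. Let $\tau_s$ be the flow of $W=\mathrm{Re}\,X$, so that $W(h)=|X|^2$. Choose a smooth invariant function $\chi\geq0$, with compact support $S$ in the open orbit, such that $\int(\chi-h)\nu_0>0$. For small $\epsilon>0$ set
\[ H=1+\epsilon(\chi-h),\qquad\alpha=-\ddb\log H,\qquad\mu=H\nu_0. \]
Write $\D_0$, $\M_0$ and $\mu^0_\phi$ for the untwisted objects, defined using $\nu_0$ in place of $\mu$. Then
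\begin{equation}\label{eq:compare}
\D=\D_0-\log\int_MH\,\mu^0_\phi,\qquad\M=\M_0-\int_M\log H\,\nu_\phi.
\end{equation}
By Section~\ref{sec:energy}, $\D_0$ and $\M_0$ are non-negative, vanish at $\hat\omega$, and are preserved by $(\mathbb{C}^*)^2$. Let $c_0=\sup|\log H|$.

\begin{lem}\label{lem:far}
For each $B>0$ there is an $R$ such that every invariant $\phi$ with $\M(\phi)\leq c_0$ and $I(\phi)\geq R$ satisfies
\[ \int_M|X|^2\mu^0_\phi\geq B\,\mu^0_\phi(S). \]
\end{lem}
\begin{proof}
Otherwise the inequality fails for a sequence with $\M(\phi_j)\leq c_0$ and $I(\phi_j)\to\infty$. We can assume that $\phi_j\to\psi$ in $L^1$. In logarithmic coordinates on the open orbit, the $\phi_j$ become convex after adding a fixed function, so they are uniformly bounded on $S$. Hence $\int|X|^2e^{-\phi_j}\nu_0\leq C$, and $|X|^2e^{-\psi}\in L^1$ by Fatou's lemma.

The strong openness theorem of Guan-Zhou \cite{GuZh}, applied to the local components of $X$, gives $|X|^2e^{-p\psi}\in L^1$ for some $p>1$. For $0<b<\frac23$, H\"older's inequality gives
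\[ \int_Me^{-pb\psi}\nu_0\leq\Big(\int_M|X|^2e^{-p\psi}\nu_0\Big)^b\Big(\int_M|X|^{-\frac{2b}{1-b}}\nu_0\Big)^{1-b}<\infty, \]
because $\frac{2b}{1-b}<4$. Choose $b$ so that $pb>\frac23$. Then $I(\phi_j)$ is bounded by Lemma~\ref{lem:skoda}(ii), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We first find a minimizer. By \eqref{eq:compare} and Lemma~\ref{lem:basic},
\[ -\infty<\inf\M=\inf\D\leq\D(0)<0. \]
Let $\omega_j$ be a minimizing sequence for $\M$. Then $\M_0(\omega_j)$ is bounded, so by Proposition~\ref{prop:positive} we have $\omega_j=\sigma_j^*\omega_{\phi_j}$, with $\sigma_j\in(\mathbb{C}^*)^2$ and $I(\phi_j)$ bounded. By Lemma~\ref{lem:skoda}, the densities of $\mu^0_{\phi_j}$ are bounded in $L^2$. If a subsequence of the $\sigma_j$ leaves every compact set, then along it $\chi\circ\sigma_j^{-1}\to0$ in $L^2$, and
\[ \M(\omega_j)\geq\D(\omega_j)\geq-\log\Big(1+\epsilon\int_M\chi\circ\sigma_j^{-1}\,\mu^0_{\phi_j}\Big)\longrightarrow0. \]
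This is impossible, so the $\sigma_j$ stay in a compact set and $I(\omega_j)$ is bounded. Run the flow from each $\omega_j$ for time $3$. This does not increase $\M$, and by Proposition~\ref{prop:smoothing} a subsequence of the resulting metrics converges smoothly to a minimizer. It is a solution by Lemma~\ref{lem:basic}(ii).

Next we find a divergent flow. Applying Lemma~\ref{lem:far} with $B$ large, we get an $R$ such that every invariant $\phi$ with $\M\leq c_0$ and $I\geq R$ satisfies
\[ \int_M|W(\chi)|\,\mu^0_\phi\leq\frac12\int_MW(h)\,\mu^0_\phi,\qquad\int_M\chi\,\mu^0_\phi\leq\frac12\int_Mh\,\mu^0_\phi. \]
By the first inequality and \eqref{eq:compare},
\[ \frac{d}{ds}\Big|_{s=0}\D(\tau_s^*\omega_\phi)=\frac{\int W(H)\,\mu^0_\phi}{\int H\,\mu^0_\phi}<0, \]
so no such $\phi$ is a solution. If moreover $I(\phi)=R$, then $\mu^0_\phi\geq C_R^{-1}\nu_0$ by Lemma~\ref{lem:skoda}, and the second inequality gives
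\begin{equation}\label{eq:barrier}
\D(\phi)\geq\eta:=-\log\Big(1-\frac{\epsilon}{2C_R}\int_Mh\,\nu_0\Big)>0.
\end{equation}

Consider the invariant metrics $\tau_s^*\hat\omega$. They satisfy $\M\leq c_0$. As $s\to+\infty$, their measures $\mu^0=\tau_s^*\nu_0$ converge to the Dirac mass at the minimum point of $h$, where $H=1$. So $\D(\tau_s^*\hat\omega)\to0$, and $I(\tau_s^*\hat\omega)\to\infty$ by Lemma~\ref{lem:skoda}(i). Start the flow at one of these metrics with $\D<\eta$ and $I>R$. It remains invariant, with $\M\leq c_0$ and $\D<\eta$. By \eqref{eq:barrier} it never reaches $I=R$. A limit would be an invariant solution with $\M\leq c_0$ and $I\geq R$, and there is none.
\end{proof}

It remains to construct slowly converging flows. For the Yamabe flow, slow convergence to a degenerate critical point was shown by Carlotto-Chodosh-Rubinstein \cite{CCR}. Here the freedom in $\alpha$ lets us prescribe the order of degeneracy.

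\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
All non-constant solutions of the equation $v''=1-e^v$ on $\R$ are periodic. Since $v''\leq1$, the period $L$ tends to infinity with the conserved quantity $\frac12(v')^2+e^v-v$. Choose a solution $v$ at which the derivative of $L$ with respect to this quantity is non-zero. Differentiating the family then gives a non-periodic solution of $h''+e^vh=0$, so the $L$-periodic solutions of this linear equation are the multiples of $v'$.

The function $e^v$ is not a trigonometric polynomial. Otherwise $v$ would be one as well, and comparing degrees in $(e^v)'=v'e^v$ gives a contradiction. Hence the derivatives of $e^v$ are linearly independent.

Let $M=\mathbb{C}/(L\mathbb{Z}+i\ell\mathbb{Z})$, with $\omega_{\mathrm{fl}}=\frac12dx\wedge dy$. Take $\ell$ so small that $\delta([\omega_{\mathrm{fl}}])=4\pi/V>1$. We work only with functions of $x$. The metrics $e^{v(x+s)}\omega_{\mathrm{fl}}$ are solutions for $\alpha=-\omega_{\mathrm{fl}}$. Take the one with $s=0$ as the reference metric, and let $\psi_s$ be the potentials of this family. In the notation of Proposition~\ref{prop:loj}, we have $K=\R v'$ and $\partial_s\psi_s|_{s=0}=-v'$.

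Fix $m\geq3$ with $\frac1{m-2}<\beta$. By linear independence, there are smooth functions $f_1,\dots,f_m$ with
\[ \frac{d^j}{ds^j}\Big|_{s=0}\int_Mf_i\,\nu_{\psi_s}=\delta_{ij},\qquad1\leq i,j\leq m. \]
For small $a\in\R^m$ let $\alpha_a=-\omega_{\mathrm{fl}}+\ddb\sum a_if_i$, with volume form $e^{-\sum a_if_i}\nu_0$. The corresponding $\D_a$, $N_a$ and $\Psi_a=(N_a+\Pi)^{-1}$ depend analytically on $a$. Set
\[ \zeta_a(s)=\Psi_a(\Pi\psi_s),\qquad\Gamma_a(s)=\D_a(\zeta_a(s)). \]
The points $\zeta_0(s)=\psi_s$ are critical, so $\Gamma_0=0$ and $\partial_{a_i}\Gamma_a(s)|_{a=0}=\int f_i\,\nu_{\psi_s}$. By the inverse function theorem there are arbitrarily small $a$ with
\[ \Gamma_a(s)=\Gamma_a(0)+cs^m+O(s^{m+1}),\qquad c>0. \]

Fix such an $a$, and drop it from the notation. We have $N(\zeta(s))\in K$ and $\Gamma'(s)=-\int\zeta'(s)N(\zeta(s))\nu_0$, where $\zeta'(s)$ is close to $-v'$. So $N(\zeta(s))$ is a multiple of $v'$ of size comparable to $|s|^{m-1}$. All nearby zeros of $N$ lie on the curve $\zeta$. It follows that $\omega_\infty=\omega_{\zeta(0)}$ is an isolated solution, and that $\zeta'(0)$ lies in the kernel of the linearization. It spans this kernel, since $a$ is small.

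Now take $\omega_\infty$ as the reference metric, so that $\zeta(0)=0$. Write the flow as $\dot\psi=F(\psi)$. Then $dF_0=\Delta+1$ and $F(\zeta(s))=O(|s|^{m-1})$. The operator $dF_0$ is sectorial with discrete real spectrum, and its kernel is one dimensional. The center manifold theorem for fully nonlinear parabolic equations (\cite{DL}, \cite[Chapter 9]{Lun}) gives a locally invariant $C^1$ curve in $C^{2,1/2}$, tangent to $\zeta'(0)$ at $0$. Parametrize it as $\psi=\zeta(s)+w(s)$, with $w(s)\perp\zeta'(0)$. In $C^{0,1/2}$ we have
\[ F(\psi)=(\Delta+1)w+O(|s|^{m-1})+o(\|w\|_{C^{2,1/2}}). \]
Since $F(\psi)$ is tangent to the curve, its component orthogonal to $\zeta'(0)$ is $o(\|F(\psi)\|_{C^{0,1/2}})$. The operator $\Delta+1$ is invertible on this orthogonal complement. Therefore $w$ and $F(\psi)$ are both $O(|s|^{m-1})$, and so $\D(\psi)=cs^m+O(|s|^{m+1})$.

For small $s>0$ we thus have $F(\psi)\neq0$ and $\D(\psi)>\D(0)$. As $\D$ decreases, the flow on this half of the curve moves towards $0$, with $0<-\dot s\leq Cs^{m-1}$. It converges to $\omega_\infty$, and for large $t$,
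\[ \|\omega(t)-\omega_\infty\|_{C^0}\geq C^{-1}s(t)\geq C^{-1}t^{-1/(m-2)}. \qedhere \]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Berman} R. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. 248 (2013).
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem{BDL} R. Berman, T. Darvas, C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).
\bibitem{Ber} B. Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).
\bibitem{BG} S. Boucksom, V. Guedj, \emph{Regularizing properties of the K\"ahler-Ricci flow}, in Lecture Notes in Math. 2086, Springer, 2013.
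\bibitem{BLY} J.-P. Bourguignon, P. Li, S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994).
\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).
\bibitem{CCR} A. Carlotto, O. Chodosh, Y. Rubinstein, \emph{Slowly converging Yamabe flows}, Geom. Topol. 19 (2015).
\bibitem{Cas} J.-B. Cast\'eras, \emph{A mean field type flow}, arXiv:1212.1857.
\bibitem{CS} T. Collins, G. Sz\'ekelyhidi, \emph{The twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 716 (2016).
\bibitem{DL} G. Da Prato, A. Lunardi, \emph{Stability, instability and center manifold theorem for fully nonlinear autonomous parabolic equations in Banach space}, Arch. Rational Mech. Anal. 101 (1988).
\bibitem{DR} T. Darvas, Y. Rubinstein, \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. 30 (2017).
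\bibitem{DZ} T. Darvas, K. Zhang, \emph{Demailly-Koll\'ar continuity on klt pairs, and applications to alpha and delta invariants}, arXiv:2608.23505.
\bibitem{DK} J.-P. Demailly, J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem{DNL} E. Di Nezza, C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, Adv. Math. 305 (2017).
\bibitem{GuZh} Q. Guan, X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015).
\bibitem{GZ} V. Guedj, A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017).
\bibitem{KW} J. Kazdan, F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974).
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
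\bibitem{Kol} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).
\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999).
\bibitem{LM} J.-L. Lions, B. Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. 8 (1960).
\bibitem{LZ} J. Liu, X. Zhang, \emph{Conical K\"ahler-Ricci flows on Fano manifolds}, Adv. Math. 307 (2017).
\bibitem{Lun} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.
\bibitem{PSS} D. H. Phong, N. Sesum, J. Sturm, \emph{Multiplier ideal sheaves and the K\"ahler-Ricci flow}, Comm. Anal. Geom. 15 (2007).
\bibitem{Rub} Y. Rubinstein, \emph{On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
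\bibitem{SoT} J. Song, G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017).
\bibitem{SZ} L. Sun, J. Zhu, \emph{Global existence and convergence of a flow to Kazdan-Warner equation with non-negative prescribed function}, arXiv:2005.01141.
\bibitem{SW} S. Sun, Y. Wang, \emph{On the K\"ahler-Ricci flow near a K\"ahler-Einstein metric}, J. Reine Angew. Math. 699 (2015).
\bibitem{SzT} G. Sz\'ekelyhidi, V. Tosatti, \emph{Regularity of weak solutions of a complex Monge-Amp\`ere equation}, Anal. PDE 4 (2011).
\bibitem{TY} G. Tian, S.-T. Yau, \emph{K\"ahler-Einstein metrics on complex surfaces with $C_1>0$}, Comm. Math. Phys. 112 (1987).
\bibitem{TZ} G. Tian, X. Zhu, \emph{Convergence of K\"ahler-Ricci flow}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Zer} A. Zeriahi, \emph{Volume and capacity of sublevel sets of a Lelong class of plurisubharmonic functions}, Indiana Univ. Math. J. 50 (2001).
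\bibitem{Z1} K. Zhang, \emph{Continuity of delta invariants and twisted K\"ahler-Einstein metrics}, Adv. Math. 388 (2021).
\bibitem{Z2} K. Zhang, \emph{A quantization proof of the uniform Yau-Tian-Donaldson conjecture}, J. Eur. Math. Soc. 26 (2024).
\end{thebibliography}

\end{document}
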